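\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

\title{\bf Bubbling geometry for torus knots and Seifert fibres from matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the backreaction of knotted Wilson loops in large $N$ Chern--Simons theory. The loop runs along a regular fibre of a Seifert manifold, for example a torus knot in $S^3$, and its Young tableau has $m$ steps with edges of order $N$. Around the trivial connection we show that the loop acts as an exceptional fibre of order $m+1$: the spectral curve is algebraic exactly when the resulting star-shaped diagram is of type ADE. For the $(P,Q)$ torus knot the condition is $1/P+1/Q+1/(m+1)>1$. We construct the curves and show that their coefficients depend algebraically on the exponentiated 't~Hooft parameters. For $(2,Q)$ knots with a rectangular tableau we find the curve in closed form. No ansatz for the eigenvalue distribution is made, and the results hold for all positive 't~Hooft parameters.
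\end{abstract}

\tableofcontents

\section{Introduction and summary}

An operator with quantum numbers of order $N^2$ is too heavy to be a probe of the spacetime dual to a gauge theory. It creates a new background, a bubbling geometry \cite{LLM}. In the Gopakumar--Vafa duality \cite{GV} such operators are Wilson loops
\begin{equation}
W_R=\Tr_R P e^{\oint A}
\end{equation}
whose Young tableau $R$ has of order $N^2$ boxes \cite{GO}. Halmagyi and Okuda \cite{HO} extracted the geometry from the gauge theory for the unknot in $S^3$ and $L(p,1)$. They assumed that the blocks of rows of $R$ give separate cuts in a matrix model. They then found an algebraic spectral curve $f(Y,Z)=0$, such that $wx=f(Y,Z)$ is the mirror of the bubbling Calabi--Yau.

Spectral curves have since been found for torus knots by Brini, Eynard and Mari\~no \cite{BEM}, and for Seifert manifolds by Borot and Eynard \cite{BE} and Borot and Brini \cite{BB}. In particular \cite{BE} relates the monodromy to a root system, and algebraicity to the sign of the orbifold Euler characteristic. In these works the representation stays fixed as $N\to\infty$, so the loop does not backreact. Chakraborty and Dutta \cite{CD} consider large representations for the Hopf link and two-strand torus knots, and express the invariants through a boundary value problem in collective field theory.

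Here we solve the backreacted problem for knotted loops. We take a Seifert manifold over $S^2$ with invariants $(a_s,b_s)$, $s=1,\dots,r$, where $a_s\ge1$ and $\sigma=\sum_s b_s/a_s>0$. The loop lies along a regular fibre. The tableau has $n_I$ rows of length $K_I$ for $I=1,\dots,M\equiv m+1$, with $K_1>\dots>K_M=0$ and $\sum_I n_I=N$. We write $k_I=K_I-K_{I+1}$ and send $g_s\to0^+$ with
\begin{equation}\label{limit}
g_sn_I\to t_I>0,\qquad g_sk_I\to\kappa_I>0 .
\end{equation}
The outcome is controlled by
\begin{equation}\label{chi}
\chi=\frac1{m+1}+\sum_{s=1}^r\frac1{a_s}-(r-1).
\end{equation}
For all positive $t_I$ and $\kappa_I$ we prove the following about the matrix model (\ref{model}).
\begin{enumerate}
\item The planar eigenvalue distribution exists. It has a continuous density, supported on at most $m+1$ intervals.
\item The exponentiated resolvent is an algebraic function of $Z=e^z$ \emph{if and only if} $\chi>0$. The spectral curve is then (\ref{curve}), built on the ADE root system with arms $(m+1,a_1,\dots,a_r)$. Its Newton polygon and boundary coefficients are explicit.
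\item For $\chi>0$, no deformation of the curve preserves its asymptotics and monodromy. All its coefficients are algebraic over $\Q(e^{t_I},e^{\kappa_I})$, so there is no transcendental mirror map.
\item For the $(2,Q)$ torus knot and rectangular $R$ the curve has genus one. It is given by (\ref{abel})--(\ref{Z0}), and these equations determine it uniquely.
\end{enumerate}
The unknot curves of \cite{HO} around the trivial connection are the case $A_{m+1}$, now obtained without the assumption on the cuts. The trefoil gives $D_5,E_6,E_7,E_8$ for $m=1,2,3,4$, and a non-algebraic curve for $m\ge5$.

We treat only the trivial flat connection, which gives the whole vev in $S^3$. The other vacua of $L(p,1)$ studied in \cite{HO} have complex weights and are not covered. In type $E$ we do not have closed formulas for the interior coefficients. We also do not construct A-model mirrors of the new curves.

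Section \ref{sec2} treats general Seifert fibres. We present the matrix model in subsection \ref{s-model} and derive its loop equations in subsection \ref{s-loop}. The remaining subsections establish the first three statements. Section \ref{sec3} specializes to torus knots and proves the fourth. Appendix \ref{appA} shows that the planar limit exists, and appendix \ref{appB} determines the topology of the local curve on which the construction rests.

\section{Bubbling geometry for a Seifert fibre from a matrix model}\label{sec2}

\subsection{Matrix model for a Wilson loop along a fibre}\label{s-model}

Up to normalization and framing, the contribution of the trivial connection to the vev is \cite{LR,Mar,Bea}
\begin{equation}\label{model}
\langle W_R\rangle=\int_{\R^N}d^Nu\;\Omega\,\Psi,\qquad
\Omega=e^{-\frac{\sigma}{2g_s}\sum_iu_i^2}\prod_{i<j}\omega(u_i-u_j),
\end{equation}
where
\begin{equation}
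\omega(u)=\Big(2\sinh\frac u2\Big)^{1-r}\prod_{s=1}^r2\sinh\frac{u}{2a_s},\qquad
\Psi=\Tr_Re^u\prod_{i<j}2\sinh\frac{u_i-u_j}2=\det(e^{u_ih_j}),
\end{equation}
and $h_j=R_j-j+(N+1)/2$. The unknot in $L(p,1)$ has $r=1$ and $(a_1,b_1)=(1,p)$. The $(P,Q)$ torus knot in $S^3$ has $(a_1,a_2)=(P,Q)$ and $\sigma=1/PQ$ \cite{BEM}.

We write $j\in I$ if row $j$ belongs to the $I$-th block. The $h_j$ with $j\in I$ have unit spacing and mean
\[
L_I=K_I-\tfrac12\sum_{J<I}n_J+\tfrac12\sum_{J>I}n_J .
\]
Let $\ell_I=\lim g_sL_I$, $\ell_I^\pm=\ell_I\pm t_I/2$ and $t=\sum_It_I$. Since $\ell_I^--\ell_{I+1}^+=\kappa_I$, we have
\begin{equation}
\ell_1^+>\ell_1^->\ell_2^+>\dots>\ell_M^+>\ell_M^- .
\end{equation}

The weight $\Omega\Psi$ is non-negative. We show in appendix \ref{appA} that $g_s\sum_i\delta_{u_i}$ converges in probability to a measure $\mu$ of mass $t$ with compact support $\cC$. We also show that, for some constants $c_0,U_0>0$,
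\begin{equation}\label{tail}
\mathrm{Prob}\big(\max_i|u_i|>U\big)\le e^{-c_0NU^2}\qquad\text{for }U\ge U_0 .
\end{equation}
The resolvents are
\begin{equation}
G_a(z)=\frac1{2a}\int\coth\frac{z-u}{2a}\,d\mu(u),\qquad
G(z)\equiv G_1(z)=\sum_{j=0}^{a-1}G_a(z-2\pi ij).
\end{equation}
The total resolvent of \cite{HO} is $v=t/2-G$. We also need the force exerted by $\Omega$,
\begin{equation}\label{y0}
y_0(z)=\sigma z-\int\frac{\omega'}{\omega}(z-u)\,d\mu(u)=\sigma z+(r-1)G(z)-\sum_{s=1}^rG_{a_s}(z).
\end{equation}

The following statement replaces the saddle point equations.

\medskip\noindent{\it There is a monic polynomial $\Pi(y,Z)=\prod_{I=1}^M(y-y_I)$, real for real arguments, whose coefficients are holomorphic in $Z=e^z$ on $\mathbb P^1\setminus e^{\cC}$. Its roots satisfy
\begin{equation}\label{roots}
y_I\to\ell_I^\pm\ \text{ as }\re z\to\pm\infty,\qquad \sum_{I=1}^My_I=G+\sum_{I=1}^M\ell_I ,
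\end{equation}
and the product
\begin{equation}\label{local}
\cP(y,z)=(y-y_0(z))\,\Pi(y,e^z)
\end{equation}
is holomorphic in the whole strip $|\im z|<2\pi$, including $\cC$.}

\medskip\noindent We call $\cP=0$ the local curve.

\subsection{Algebraic derivation of the local curve}\label{s-loop}

For any exponents $h$ let $\psi_h=\prod_I\det_{i,j\in I}(e^{u_ih_j})$. For those of $R$ this is
\begin{equation}\label{psi}
\psi=\prod_{I=1}^M\Big(e^{L_I\sum_{i\in I}u_i}\prod_{i<j\in I}2\sinh\frac{u_i-u_j}2\Big).
\end{equation}
Because $\Omega$ is antisymmetric, $\int\Omega\psi$ is a multiple of (\ref{model}). This is the multi-matrix form of \cite{HO}. Its weight is not positive, so large $N$ factorization has to be proved.

For an operator $\mathcal O$ put $\langle\mathcal O\rangle=\int\Omega\,\mathcal O\psi\big/\!\int\Omega\psi$. If $\mathcal O$ commutes with all permutations of the $u_i$, we may replace $\psi$ by $\Psi$ and return to the positive weight. We use the operators
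\begin{equation}
\nu_{I,k}=g_s\sum_{i\in I}e^{ku_i},\qquad
D_{k,p}=g_s\sum_{i=1}^Ne^{ku_i}e^{\delta\,\partial/\partial u_i},\qquad k\in\Z,\quad p>0,\quad\delta=pg_s .
\end{equation}
The plan is to compute $\langle D_{k,p}\rangle$ in two ways. Extracting moments with difference operators and nested contours is a technique from Macdonald processes \cite{BC}.

First we let the operators act to the left, by shifting integration variables. On a function $\Phi=\Omega\prod_j\xi(u_j)$, with $\xi$ holomorphic and non-zero around the $u_j$, the transpose of $D_{k,p}$ gives
\begin{equation}\label{left}
-\frac{g_s\,\omega'(0)}{\omega(\delta)}\;\Phi\oint\frac{dz}{2\pi i}\,
e^{k(z-\delta)+\sigma p(z-\delta/2)}\,\frac{\xi(z-\delta)}{\xi(z)}\prod_{j=1}^N\frac{\omega(z-u_j-\delta)}{\omega(z-u_j)} .
\end{equation}
Indeed, the residue at $z=u_i$ is the $i$-th term of the operator. For fixed $z$ the result is again of the form $\Omega\prod_j\xi(u_j)$, so (\ref{left}) can be iterated, starting from $\xi=1$.

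We choose nested contours at fixed distances between $1/2$ and $1$ from $[-U,U]$, where $U=\max_i|u_i|$. On them $\xi(z-\delta)/\xi(z)=1+O(g_s)$, and the last product in (\ref{left}) equals $\exp\big(-pg_s\sum_j\frac{\omega'}\omega(z-u_j)+O(g_s)\big)$. The multiple integral is bounded by $Ce^{CU}$ with $C$ independent of $N$. By (\ref{tail}) and the convergence to $\mu$,
\begin{equation}\label{factor}
\langle D_{k_1,p_1}\cdots D_{k_n,p_n}\rangle\longrightarrow
\prod_{l=1}^n\Big(-\frac1{p_l}\oint_{\cC}\frac{dz}{2\pi i}\,e^{k_lz+p_ly_0(z)}\Big).
\end{equation}

Second, we transfer this factorization to the block moments. For a polynomial $F(Y)=\sum_{p\ge1}F_pY^p$ set $D_{k,F}=\sum_pF_pD_{k,p}$. With $e_j$ the unit vectors, we have for any $h$
\begin{equation}
D_{k,F}\,\psi_h=g_s\sum_{j=1}^NF(e^{g_sh_j})\,\psi_{h+ke_j},\qquad
\nu_{I,k}\,\psi_h=g_s\sum_{j\in I}\psi_{h+ke_j}.
\end{equation}
Apply several such operators to $\psi$, with positive $k$'s of sum at most $d$. A term with two equal exponents in one block vanishes. Hence an exponent of block $J$ can move only if it lies within $d$ of the largest original exponent $h_J^{\max}$ of that block.

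Let $F_I$ be the polynomial of least degree with $F_I(0)=0$ and $F_I(e^{g_s(h_J^{\max}+l)})=\delta_{IJ}$ for all $J$ and all integers $|l|\le d$. In the products just described, $\nu_{I,k}$ acts exactly as $D_{k,F_I}$. The polynomial $F_I$ has bounded degree, and it interpolates a function that is constant near each of the distinct points $0,e^{\ell_1^+},\dots,e^{\ell_M^+}$. By Hermite's interpolation formula its coefficients converge as $N\to\infty$.

It now follows from (\ref{factor}) that the limits $\bar\nu_{I,k}=\lim\langle\nu_{I,k}\rangle$ exist, and that products of block moments with positive $k$ factorize. The same holds for negative $k$, using the smallest exponents. Mixed products will not be needed. We collect the limits in formal series
\begin{equation}
y_I^\pm=\ell_I^\pm\pm\sum_{l\ge1}\bar\nu_{I,\pm l}\,Z^{\mp l}.
\end{equation}

Third, we let $D_{k,p}$ act to the right on (\ref{psi}):
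\begin{equation}
\frac{D_{k,p}\psi}{\psi}=\frac{g_s}{2\sinh(\delta/2)}\sum_I\oint\frac{dZ}{2\pi iZ}\,Z^k
\Big[e^{\delta L_I}\prod_{j\in I}\frac{e^{\delta/2}Z-e^{-\delta/2}e^{u_j}}{Z-e^{u_j}}\Big].
\end{equation}
The contour is a large circle minus a small one. On these two circles the bracket has the expansions
\[
e^{\delta(L_I\pm n_I/2)}\exp\sum_{l\ge1}\frac{1-e^{\mp l\delta}}{l\,g_s}\,\nu_{I,\pm l}\,Z^{\mp l},
\]
whose averages tend coefficientwise to $e^{py_I^\pm}$. Comparison with (\ref{factor}) gives, for all $k\in\Z$,
\begin{equation}\label{loop}
[Z^{-k}]\sum_{I=1}^M\big(e^{py_I^+}-e^{py_I^-}\big)=-\oint_{\cC}\frac{dz}{2\pi i}\,e^{kz+py_0(z)},
\end{equation}
where $[Z^{-k}]$ extracts a coefficient. Both sides are entire in $p$, so we may expand in powers of $p$.

Now define
\begin{equation}
P_j(Z)=\sum_{I=1}^M(\ell_I^+)^j-\oint_{e^{\cC}}\frac{dZ'}{2\pi i}\,\frac{y_0(\log Z')^j}{Z-Z'},
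\end{equation}
with $Z$ outside the contour. This function is holomorphic on $\mathbb P^1\setminus e^{\cC}$. By (\ref{loop}) its Taylor series is $\sum_I(y_I^+)^j$ at $Z=\infty$ and $\sum_I(y_I^-)^j$ at $Z=0$. Moving $Z$ through the contour shows that $P_j+y_0^j$ is holomorphic across $\cC$.

Let $\Pi$ be the monic polynomial whose roots have power sums $P_1,\dots,P_M$. Newton's identities show that (\ref{local}) is holomorphic. The Taylor series give (\ref{roots}), since $\sum_I\bar\nu_{I,l}=\int e^{lu}d\mu$. This proves the statement of subsection \ref{s-model}.

We need one more property, proved in appendix \ref{appB}.

\medskip\noindent{\it The local curve is a connected $(M+1)$-sheeted cover of the strip $|\im z|\le\pi$. It has exactly $2M$ branch points, counted with multiplicity, and none on the boundary.}

\subsection{Spectral curve for $\chi>0$}\label{s-curve}

We now patch together the translates of the local curve. This combines the symmetric function argument of \cite{HO} with a root system, as in \cite{BE}.

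Set $a_0=M$. Consider integer vectors $\lambda$ with $r+1$ arms. Arm $0$ has entries $\lambda_{0,I}$, $I=1,\dots,M$, and arm $s\ge1$ has entries $\lambda_{s,j}$, $j\in\Z/a_s\Z$. Let $\Lambda$ be the lattice of vectors whose arms all have the same sum, which we call $\deg\lambda$. Give it the form
\begin{equation}
(\lambda,\lambda')=\sum_{s=0}^r\sum_j\lambda_{s,j}\lambda'_{s,j}-(r-1)\deg\lambda\,\deg\lambda' .
\end{equation}
Let $\alpha_{j,I}$ be the vector with an entry $1$ at position $I$ of arm $0$ and at position $j$ of every other arm, and zeros elsewhere.

The vector $\alpha_{0,1}$ and the differences of consecutive unit vectors within the arms form a basis of $\Lambda$. Their Gram matrix is the Cartan matrix of the star-shaped diagram with arms of lengths $a_0,\dots,a_r$, each counting the central node. Its Weyl group $W$ contains all permutations within arms. Since
\begin{equation}
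(\lambda,\lambda)=\chi\,(\deg\lambda)^2+\sum_{s=0}^r\sum_j\Big(\lambda_{s,j}-\frac{\deg\lambda}{a_s}\Big)^2,
\end{equation}
the diagram is of type ADE exactly when $\chi>0$.

To each $\lambda$ we attach the function
\begin{equation}\label{phi}
\begin{split}
\phi_\lambda(z)={}&(r-1)\deg\lambda\;G(z)-\sum_{I=1}^M\lambda_{0,I}\,y_I(z)\\
&+\sum_{s=1}^r\sum_{j=0}^{a_s-1}\lambda_{s,j}\Big[\frac{b_s}{a_s}(z-2\pi ij)-G_{a_s}(z-2\pi ij)\Big].
\end{split}
\end{equation}
In particular $\phi_{\alpha_{0,I}}=y_0-y_I$. These functions have three properties, valid for any $\chi$.

The first concerns the cut. The functions $G_a-G$, and $G_a(z-2\pi ij)$ for $j\not\equiv0$ mod $a$, are holomorphic in $|\im z|<2\pi$. Using (\ref{roots}) we can therefore write
\begin{equation}\label{split}
\phi_\lambda=H_\lambda-\sum_{I=1}^M(\lambda,\alpha_{0,I})\,y_I,
\end{equation}
with $H_\lambda$ holomorphic in that strip. As $(\alpha_{0,I},\alpha_{0,J})=1+\delta_{IJ}$, we have $H_{\alpha_{0,I}}=y_0+\dots+y_M$. So the relation $\phi_{\alpha_{0,I}}=y_0-y_I$ holds for any ordering of the roots of $\cP$ in (\ref{split}). Exchanging $y_0$ and $y_I$ then sends
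\begin{equation}\label{reflect}
\phi_\lambda\mapsto\phi_\lambda-(\lambda,\alpha_{0,I})\,\phi_{\alpha_{0,I}},
\end{equation}
which is the reflection in $\alpha_{0,I}$. Thus the permutations of $y_0,\dots,y_M$ act through a subgroup $S_{M+1}\subset W$.

The second is periodicity. Let $c\in W$ rotate each arm $s\ge1$ by one step, so that $c\,\alpha_{j,I}=\alpha_{j+1,I}$. Then
\begin{equation}\label{shift}
\phi_{c\lambda}(z+2\pi i)=\phi_\lambda(z)\mod 2\pi i .
\end{equation}

The third is the behaviour as $\re z\to\pm\infty$. There $\phi_\lambda=\sigma z\deg\lambda+C_\lambda^\pm+o(1)$, with
\begin{equation}\label{asym}
C_\lambda^\pm=\mp\frac t2\Big(\chi-\frac1M\Big)\deg\lambda-\sum_{I=1}^M\lambda_{0,I}\,\ell_I^\pm-2\pi i\sum_{s=1}^r\sum_{j=0}^{a_s-1}\frac{jb_s}{a_s}\lambda_{s,j}.
\end{equation}

Suppose $\chi>0$, and take any $W$-invariant finite linear combination of the $e^{\phi_\lambda}$. By (\ref{reflect}) it is symmetric in the roots of $\cP$, hence holomorphic in $|\im z|<2\pi$. By (\ref{shift}) it is a function of $Z\in\C^*$. By (\ref{asym}) it grows at most like a power of $Z^{\pm1}$. It is therefore a Laurent polynomial in $Z$.

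With $\Delta$ the finite set of roots, we obtain the spectral curve
\begin{equation}\label{curve}
f(Y,Z)\equiv\prod_{\alpha\in\Delta}\big(Y-e^{\phi_\alpha(z)}\big)=0,\qquad f\in\C[Y,Z,Z^{-1}].
\end{equation}
Its Newton polygon has two parallel edges for each degree $d$ that occurs in $\Delta$. Up to monomial factors their edge polynomials are
\begin{equation}
\prod_{\alpha\in\Delta,\ \deg\alpha=d}\big(Y-e^{C_\alpha^\pm}Z^{\sigma d}\big).
\end{equation}

To recover the resolvent, let $\bar\alpha\in\Lambda\otimes\Q$ be the average of all the $\alpha_{j,I}$. Its entries on arm $s$ equal $1/a_s$, so
\begin{equation}\label{mean}
\phi_{\bar\alpha}=\sigma z-\chi\,G+\text{const},\qquad(\lambda,\bar\alpha)=\chi\deg\lambda .
\end{equation}
Every $e^{\phi_\alpha}$ is algebraic, and $\chi$ is a non-zero rational number. Hence $e^G$ is algebraic in $Z$.

\subsection{Absence of an algebraic curve for $\chi\le0$}

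We work in a half-plane $\re z\gg0$, where all the functions above are single-valued, and we ignore additive constants. Suppose that $G+\phi_\lambda$ is an analytic continuation of $G$, with $\deg\lambda\ge0$. This holds for $\lambda=0$. We construct another continuation of larger degree.

By (\ref{mean}) the average of $(\lambda,\alpha_{j,I})$ is $\chi\deg\lambda\le0$. Choose $j$ and $J$ with $(\lambda,\alpha_{j,J})\le0$. In the strip $|\im z-2\pi j|<\pi$, equations (\ref{roots}), (\ref{split}) and (\ref{shift}) give
\begin{equation}
G+\phi_\lambda=\text{holomorphic}+\sum_{I=1}^M\big(1-(\lambda,\alpha_{j,I})\big)\,y_I .
\end{equation}
Loops in this strip permute $y_0(z-2\pi ij),y_1,\dots,y_M$. The local curve is connected, so one of these loops carries $y_J$ to $y_0(z-2\pi ij)$.

Now $y_0(z-2\pi ij)-y_J=\phi_{\alpha_{j,J}}$ has degree one, while the differences among $y_1,\dots,y_M$ are functions $\phi$ of degree zero. The loop therefore produces $G+\phi_{\lambda'}$, with $\lambda'\in\Lambda$ and
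\begin{equation}
\deg\lambda'=\deg\lambda+1-(\lambda,\alpha_{j,J})>\deg\lambda .
\end{equation}
Iterating, we find branches of $G'$ whose limits $\sigma\deg\lambda$ at $\re z=+\infty$ are all different. If $e^G$ were algebraic in $e^z$, then $G'$ would have finitely many branches. This completes the proof of statement 2.

\subsection{Fixing the remaining coefficients}

Return to $\chi>0$. Let $\Sigma$ be the compact Galois cover of the $Z$-sphere on which the $e^{\phi_\lambda}$ are single-valued. Its group acts on $V=\Lambda\otimes\C$, and $\dim V=M+\sum_{s\ge1}(a_s-1)$.

This action has no invariant vector. The vectors fixed by $c$ are spanned by the sums $\sum_j\alpha_{j,I}$. A real vector that is also fixed by a transitive subgroup of $S_{M+1}$ is orthogonal to every $\alpha_{j,I}$, hence to itself.

The equivariant Riemann--Hurwitz formula then states that
\[
\dim\mathrm{Hom}_{\rm Gal}\big(V,H^1(\Sigma,\C)\big)=\sum_x\mathrm{rank}(1-g_x)-2\dim V,
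\]
where $g_x$ is the monodromy at $x\in\mathbb P^1$. The branch points of the local curve contribute $2M$. The points $Z=0,\infty$ have monodromy $c^{\pm1}$, and each contributes $\dim V-M$. Thus
\begin{equation}\label{rigid}
\dim\mathrm{Hom}_{\rm Gal}\big(V,H^1(\Sigma,\C)\big)=2M+2(\dim V-M)-2\dim V=0 .
\end{equation}

Consider a deformation, with parameter $\epsilon$, that preserves the monodromy and the asymptotics (\ref{asym}) but lets the branch points move. The differentials $\partial_\epsilon\phi_\lambda\,dz$, taken at fixed $z$, are holomorphic on $\Sigma$. At a moving branch point the pole of $\partial_\epsilon\phi_\lambda$ is cancelled by the zero of $dz$. Over $Z=0,\infty$ the simple pole of $dz$ is cancelled because $C_\lambda^\pm$ is fixed. By (\ref{rigid}) these differentials vanish, so the deformation is trivial.

Let $\Bbbk$ be the algebraic closure of $\Q(e^{t_I},e^{\kappa_I})$. It contains all $e^{C^\pm_\lambda}$. Collect the Laurent coefficients of a finite generating set of the $W$-invariants into one vector, and take the smallest variety over $\Bbbk$ that contains it. Our vector is a generic point of this variety. The monodromy and the asymptotics are specified by algebraic conditions over $\Bbbk$, so the nearby points share them. By the preceding paragraph the variety is a point, and all coefficients lie in $\Bbbk$. This proves statement 3.

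\subsection{Eigenvalue distribution}

As a root of the monic polynomial $\cP$, the function $y_0$ extends continuously to each side of $\cC$. For any $\chi$, therefore, $\mu$ has the continuous density
\begin{equation}
\rho(u)=\frac1\pi\im y_0(u+i0).
\end{equation}
Each edge of $\cC$ is one of the $2M$ branch points, so there are at most $M$ cuts. This is statement 1.

Where $\rho>0$, the conjugate root $y_0(u-i0)$ equals some $y_I(u+i0)$ with $I\ge1$. For $\chi>0$ the density thus solves
\begin{equation}
f\big(e^{2\pi i\rho(u)},e^u\big)=0 .
\end{equation}

For the unknot in $S^3$ we have $y_0=z-G$, and $\prod_{I=0}^M(Y-e^{y_I})$ is itself a polynomial in $Z$. By (\ref{roots}) it equals
\begin{equation}
Y\prod_{I=1}^M\big(Y-e^{\ell_I^-}\big)-e^{-t/2}Z\prod_{I=1}^M\big(Y-e^{\ell_I^+}\big).
\end{equation}
After a rescaling of $Y$ this is the curve of \cite{HO}. When $\kappa_I$ is small, $Z$ has no critical point with $e^{\ell_{I+1}^+}<Y<e^{\ell_I^-}$, and two cuts have merged. Our derivation shows that the curve remains valid there.

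\section{Bubbling geometry for torus knots from a matrix model}\label{sec3}

\subsection{The algebraic cases}

For a non-trivial $(P,Q)$ torus knot and $m\ge1$, the condition $\chi>0$ leaves exactly the following possibilities.
\begin{center}
\begin{tabular}{c|ccccccc}
$(P,Q)$&$(2,Q)$&$(2,3)$&$(2,3)$&$(2,3)$&$(2,5)$&$(3,4)$&$(3,5)$\\\hline
$m$&1&2&3&4&2&1&1\\
root system&$D_{Q+2}$&$E_6$&$E_7$&$E_8$&$E_8$&$E_7$&$E_8$
\end{tabular}
\end{center}
We now solve the infinite family. So $M=2$, $Q$ is odd, and $R$ is an $n_1\times k_1$ rectangle. We write $\kappa=\kappa_1$ and $\bar\ell=(\ell_1+\ell_2)/2$, and use the variable
\begin{equation}\label{Xdef}
X=\exp\big(z/Q-2G_Q(z)-2\bar\ell\,\big).
\end{equation}
Let $\theta_k(\zeta)$ denote the Jacobi theta function $\theta_k(\pi\zeta\,|\,2iT)$, and let $\Theta=\theta_1\theta_3$.

\medskip\noindent{\it There are unique numbers $T>0$ and $\beta_1,\beta_2>\beta_0>0$ such that
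\begin{gather}
Q\beta_0+\beta_1+\beta_2=\tfrac12,\label{abel}\\
e^{\kappa+t_I}=\frac{\theta_1(\beta_I+\beta_0)\,\theta_3(\beta_I-\beta_0)}{\theta_1(\beta_I-\beta_0)\,\theta_3(\beta_I+\beta_0)}\qquad(I=1,2),\label{par1}\\
e^{\kappa}=\Big(\frac{\theta_3(0)}{\theta_3(2\beta_0)}\Big)^Q\prod_{I=1}^2\frac{\theta_3(\beta_I-\beta_0)}{\theta_3(\beta_I+\beta_0)} .\label{par2}
\end{gather}
The function (\ref{Xdef}) is parametrized by
\begin{align}
X&=\frac{\theta_1(\zeta+\beta_0)\,\theta_3(\zeta-\beta_0)}{\theta_1(\zeta-\beta_0)\,\theta_3(\zeta+\beta_0)},\label{Xsol}\\
Z&=Z_0\Big(\frac{\Theta(\zeta+\beta_0)}{\Theta(\zeta-\beta_0)}\Big)^Q\Big(\frac{\Theta(\zeta+\beta_2)}{\Theta(\zeta-\beta_1)}\Big)^2,\label{Zsol}\\
Z_0&=e^{2Q\bar\ell}\,\frac{\Theta(\beta_1+\beta_0)\,\Theta(\beta_1-\beta_0)}{\Theta(\beta_2+\beta_0)\,\Theta(\beta_2-\beta_0)},\label{Z0}
\end{align}
where $z\to+\infty$ on the physical sheet corresponds to $\zeta\to\beta_0$ from the right.}

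\subsection{Spectral curve for a rectangular tableau}

On the local curve define $\eta=y-G_2(z+2\pi i)-\bar\ell$. The subtracted function is holomorphic in $|\im z|\le\pi$ and real on the real axis. Denote by $\eta_I$ the value of $\eta$ on sheet $I$. Equations (\ref{y0}) and (\ref{roots}) give
\begin{equation}\label{eta}
\eta_0(z)=\frac z{2Q}-G_Q(z)-\bar\ell,\qquad
\eta_1(z)=-\eta_2(z\mp2\pi i)\quad\text{near }\im z=\pm\pi .
\end{equation}
In particular $X=e^{2\eta_0}$.

By appendix \ref{appB}, joining the two edges of each sheet produces a sphere. Equation (\ref{eta}) suggests a different gluing. Between the edges of sheet $0$ we insert the strip $\pi\le\im z\le(2Q-1)\pi$. We sew the upper edge of sheet $1$ to the lower edge of sheet $2$, and conversely, and call the resulting circle the seam. This adds one handle, so we obtain a torus $E$.

The function $Z$ is meromorphic on $E$. It has a zero $0_0$ and a pole $\infty_0$ of order $Q$ on sheet $0$. It also has a double zero $0_{12}$ and a double pole $\infty_{12}$ on the seam. The function $X=e^{2\eta}$ continues to $1/X$ across the seam.

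Complex conjugation acts on $E$. Its fixed set consists of the line $\im z=\pi Q$ and the three arcs on which $y$ and $z$ are real. By appendix \ref{appB} these form a single circle, which visits $0_{12},0_0,\infty_0,\infty_{12}$ in this order. A real torus with one fixed circle has the form
\[
E=\C/(\Z+\tau\Z),\qquad\tau=\tfrac12+iT,
\]
with fixed circle $\R/\Z$. We place the four points at
\[
-\beta_2<-\beta_0<\beta_0<\beta_1<1-\beta_2 .
\]

We need one more cycle $\gamma$. It starts on the arc $(\beta_1,1-\beta_2)$ and runs through the region $\im y>0$ to the lower edge of sheet $1$. It then returns from the upper edge of sheet $2$ through the region $\im y<0$. It meets the fixed circle once and the seam once, and $\oint_\gamma dz=-2\pi i$.

The function $\Theta$ has period $1$ and simple zeros on $\Z+\tau\Z$, and $\Theta(\zeta+\tau)\propto e^{-2\pi i\zeta}\Theta(\zeta)$. So $dz$ equals the logarithmic differential of the right side of (\ref{Zsol}), plus $b\,d\zeta$ for some constant $b$. Conjugation symmetry makes $b$ real. But $b$ is also the period of $dz$ along a horizontal cycle, which is imaginary because $\re z$ is single-valued. Hence $b=0$, and (\ref{Zsol}) holds with some $Z_0>0$.

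For real $x,x'$ in $[-\beta_2,\beta_1]$, the period of $d\log\big(\Theta(\zeta-x)/\Theta(\zeta-x')\big)$ along $\gamma$ is $\pm2\pi i(x-x')$, with a sign set by the orientation. This follows from quasi-periodicity and continuity from $x=x'$. Therefore $|\oint_\gamma dz|=4\pi(Q\beta_0+\beta_1+\beta_2)$, which proves (\ref{abel}).

The fixed circle crosses the seam twice and $\gamma$ crosses it once. Thus $X(\zeta+1)=X(\zeta)$ and $X(\zeta+\tau)=1/X(\zeta)$. Modulo these translations, $X$ has only a simple pole at $\beta_0$ and a simple zero at $-\beta_0$. It is positive just to the right of $\beta_0$. These properties characterize (\ref{Xsol}).

Finally we match parameters. The arc from $\infty_0$ reaches $\infty_{12}$ on sheet $1$, where $y=\ell_1^+$. The arc from $0_0$ reaches $0_{12}$ on sheet $2$, where $y=\ell_2^-$. Since $G_a\to\pm t/2a$ at the two ends and $\ell_1-\ell_2=\kappa+t/2$, we find
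\begin{equation}
X(\beta_1)=e^{\kappa+t_1},\qquad X(-\beta_2)=e^{-\kappa-t_2},\qquad
\lim_{\zeta\to\pm\beta_0}\frac{X^Q}{Z}=e^{-2Q\bar\ell\mp t}.
\end{equation}
The first two relations are (\ref{par1}). The product of the two limits gives (\ref{Z0}). Their ratio gives
\[
e^t=\Big(\frac{\theta_3(2\beta_0)}{\theta_3(0)}\Big)^{2Q}\prod_{I=1}^2\frac{\Theta(\beta_I+\beta_0)}{\Theta(\beta_I-\beta_0)},
\]
which together with (\ref{par1}) is (\ref{par2}).

\subsection{Uniqueness of the moduli}

Let $\mathcal D$ be the convex three-dimensional set of $(T,\beta_0,\beta_1,\beta_2)$ that obey the stated inequalities and (\ref{abel}). Equations (\ref{par1}) and (\ref{par2}) define a continuous map $\Upsilon$ from $\mathcal D$ to the triples $(t_1,t_2,\kappa)$. We first check that its values are positive.

On $\mathcal D$ the arguments $2\beta_0$ and $\beta_I\pm\beta_0$ lie in $(0,\frac12)$. Since $\theta_3$ decreases there, $\kappa>0$. Next,
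\[
e^{t_1}=\frac{\theta_1(\beta_1+\beta_0)}{\theta_1(\beta_1-\beta_0)}\,\frac{\theta_3(\beta_2+\beta_0)}{\theta_3(\beta_2-\beta_0)}\Big(\frac{\theta_3(2\beta_0)}{\theta_3(0)}\Big)^Q .
\]
By (\ref{abel}) this is unchanged if we replace $\theta_1$ by $e^{\pi(\zeta-1/2)^2/2T}\theta_1$ and $\theta_3$ by $e^{\pi\zeta^2/2T}\theta_3$. With $q=e^{-\pi/2T}$, the modular transformation shows that these two functions are positive multiples of
\[
\prod_{n\ge1}\Big(1-2q^{2n-1}\cosh\frac{\pi(\zeta-\frac12)}T+q^{4n-2}\Big),\qquad
\prod_{n\ge1}\Big(1+2q^{2n-1}\cosh\frac{\pi\zeta}T+q^{4n-2}\Big).
\]
Both are positive and increasing on $(0,\frac12)$. So $t_1>0$, and likewise $t_2>0$.

The matrix model defines a map $\Xi$ from the positive octant to $\mathcal D$, with $\Upsilon\circ\Xi=\mathrm{id}$. The limit $\mu$ exists along every sequence (\ref{limit}), so a diagonal argument shows that it depends continuously on the parameters. So do the local curve, which is always smooth, and the marked torus $E$. Thus $\Xi$ is continuous and injective.

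The image of $\Xi$ is open, by invariance of domain. It is also closed in $\mathcal D$, being the fixed set of $\Xi\circ\Upsilon$. Hence it is all of $\mathcal D$, and $\Upsilon$ is a bijection onto the octant. This completes statement 4.

\subsection{Eigenvalue distribution}

The density is $\rho(u)=\frac1{2\pi}\im\log X(u+i0)$, with the logarithm continued from $z=+\infty$. The edges of the cuts are among the four critical points of $\log Z$ on $E$.

As a check, let $T\to\infty$. Then $\theta_3\to1$, and (\ref{par2}) gives $\kappa\to0$, so the Wilson loop disappears. The parametrization becomes trigonometric, and eliminating $\zeta$ leaves
\begin{equation}
Z\propto X^Q\Big(\frac{X-e^{-t_2}}{X-e^{t_1}}\Big)^2 .
\end{equation}
After a rescaling of $X$ this depends only on $t=t_1+t_2$. It is the torus knot curve of \cite{BEM}. The Wilson loop opens a node of that rational curve into a handle.

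\appendix

\section{Existence of the planar limit}\label{appA}

We begin with (\ref{tail}). For fixed $u_2,\dots,u_N$, the density of $u_1=u$ is proportional to
\[
e^{-\sigma u^2/2g_s+B(u)}\prod_{j\ge2}\min(1,|u-u_j|)^2,\qquad |B'|\le CN .
\]
The bound uses that $\Tr_Re^u$ is a polynomial in $e^{u_1}$ of degree $O(N)$ with non-negative coefficients. Since $\int_\R\log\min(1,|u|)\,du=-2$, Jensen's inequality bounds the integral over $[0,1]$ below by $e^{B(0)-C'N}$. The normalized density is therefore at most $\exp(-\sigma u^2/2g_s+CN|u|+C'N)$. This gives (\ref{tail}).

Next we show that the weight is log-concave in the chamber $u_1>\dots>u_N$. For $u>0$ we have $a\sinh(u/2a)\le\sinh(u/2)$, so
\begin{equation}
(\log\omega)''=\frac{r-1}{4\sinh^2(u/2)}-\sum_{s=1}^r\frac1{4a_s^2\sinh^2(u/2a_s)}<0 .
\end{equation}
Subtracting neighbouring rows of the determinant gives
\[
\det_{N\times N}(e^{u_ih_j})=e^{h_N\sum_iu_i}\prod_{j<N}(h_j-h_N)\int_{u_{i+1}<v_i<u_i}d^{N-1}v\;\det_{(N-1)\times(N-1)}\big(e^{v_i(h_j-h_N)}\big).
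\]
Marginals of log-concave functions are log-concave \cite{Pre}, so $\Psi$ is log-concave by induction.

For a smooth compactly supported $\varphi$, define
\[
\mathcal F_N(\epsilon)=N^{-2}\log\mathbb E\exp\Big(\epsilon N\sum_i\varphi(u_i)\Big).
\]
For small $|\epsilon|$ the tilted weight is $e^{-S}$ with $\mathrm{Hess}\,S\ge\sigma/2g_s$ in the chamber. The Brascamp--Lieb inequality \cite{BL} then bounds the variance of any function $A$ by $(2g_s/\sigma)\,\mathbb E|\nabla A|^2$. Hence
\begin{equation}\label{var}
\mathcal F_N''(\epsilon)=\mathrm{Var}_\epsilon\sum_i\varphi(u_i)\le\frac{2g_sN}{\sigma}\,\|\varphi'\|_\infty^2 .
\end{equation}

The functions $\mathcal F_N$ converge, for the following reason. The tail bound also holds for the tilted weight, so we may restrict to a fixed box $[-U,U]^N$. There the weight is proportional to the Gaussian unitary weight times three factors. These are the tilt, the continuous positive interaction $\prod_{i<j}\omega(u_i-u_j)/(u_i-u_j)$, and the Harish-Chandra--Itzykson--Zuber integral $\int_{U(N)}dg\,e^{\Tr(ughg^{-1})}$.

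Guionnet and Zeitouni \cite{GZ} proved that $N^{-2}\log$ of this integral converges whenever the spectra of $u$ and $h/N$ stay bounded and their distributions converge. The limit depends only on the limiting distributions. By compactness it is continuous and the convergence is uniform on the box. The large deviation principle for the Gaussian ensemble \cite{BAG} and Varadhan's lemma then give a limit for $\mathcal F_N(\epsilon)$, which depends on the sequence (\ref{limit}) only through $t_I$ and $\kappa_I$.

The second derivatives (\ref{var}) are uniformly bounded, so $\mathcal F_N'(0)=\mathbb E\,N^{-1}\sum_i\varphi(u_i)$ converges too. The variance of $N^{-1}\sum_i\varphi(u_i)$ is $O(N^{-2})$. Together with (\ref{tail}) this proves the convergence to $\mu$.

\section{Topology of the local curve}\label{appB}

We count the intersections of $\cP=0$ with real lines. The argument is modelled on the one used for limit shapes of lozenge tilings \cite{KO,Pet}.

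The imaginary part of $\omega'/\omega$ vanishes on the real axis away from the pole $1/z$, and is non-positive on $\im z=\pi$. It is bounded above in between, hence non-positive there. It follows that
\begin{equation}\label{imy0}
\im y_0\ge\sigma\im z\qquad\text{for }0<\im z\le\pi .
\end{equation}

First fix a real $y$. Draw a loop in the strip around $\cC$ that avoids the zeros of $\cP(y,\cdot)$. Let $w_0$ and $w_1$ be the winding numbers of $y-y_0$ and $\Pi$ along it. Then $\cP$ has $w_0+w_1$ zeros inside. By (\ref{imy0}), $y-y_0$ winds once around a long rectangle with sides on $\im z=\pm\pi$. So it has $1-w_0$ zeros in the rest of the strip. The factor $\Pi$ has $-w_1$ zeros on the rest of the $Z$-sphere.

In total there is exactly one zero $Z(y)\in\mathbb P^1$. It is simple and continuous in $y$, and it is real by conjugation symmetry. By (\ref{roots}), $Z(\ell_I^-)=0$ and $Z(\ell_I^+)=\infty$. The signs of $\Pi(y,0)$ and $\Pi(y,\infty)$ differ exactly when $y$ lies in some interval $(\ell_I^-,\ell_I^+)$. Thus $Z(y)$ is negative on these intervals and positive outside their closures, and each interval sweeps out the whole negative axis. Therefore
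\begin{equation}\label{edge}
\ell_I^-<y_I<\ell_I^+\qquad\text{on }\im z=\pm\pi,\quad I=1,\dots,M .
\end{equation}

For $0<\im z<\pi$ no root is real. Near $Z=\infty$ we have $y_I=\ell_I^++\bar\nu_{I,1}/Z+\dots$. The coefficient is non-zero because the zero is simple, and it is positive by (\ref{edge}). Hence
\begin{equation}\label{imyI}
\im y_I<0\qquad\text{for }0<\im z<\pi,\quad I=1,\dots,M .
\end{equation}

Next consider a real line $z=x+sy$ with $s<0$. Its intersections with the curve are the zeros of the holomorphic function $\prod_{I=0}^M(z-sy_I-x)$. By (\ref{imy0}) and (\ref{edge}) each factor winds once around the long rectangle, so there are $M+1$ zeros in the strip. On each of the $M-1$ intervals $\ell_{I+1}^+<y<\ell_I^-$, the function $\log Z(y)$ runs from $+\infty$ to $-\infty$, so at least $M-1$ zeros are real. There is thus at most one zero with $\im z<0$, counted with multiplicity.

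Every point of the curve is a simple intersection with a line. This follows from the first count if $y$ is real, and from the second if $\im y$ and $\im z$ have opposite signs. In the remaining case $y$ is a simple root of $\cP(\cdot,z)$ by (\ref{imyI}). The curve is therefore smooth.

The $M+1$ roots are distinct and single-valued along the boundary of the strip. Join the two edges of each sheet $I$ and add its end points $0_I$ and $\infty_I$. We obtain a closed surface $\cS$ that covers the $Z$-sphere $M+1$ times. The points with real $y$, together with the joined edge of sheet $0$, form a simple closed curve $\Gamma$. As $y$ increases, $\Gamma$ passes through
\[
0_0,\ 0_M,\ \infty_M,\ \dots,\ 0_1,\ \infty_1,\ \infty_0 .
\]
Since $\Gamma$ contains every point over $Z=\infty$, the surface $\cS$ is connected. The gluing does not mix sheets, so the local curve is connected as well.

The complement of $\Gamma$ consists of the two conjugate regions $\cH^\pm=\{\pm\im y>0\}$. Define a map from $\cH^+$ to $\C$ by
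\begin{equation}
(y,z)\mapsto
\begin{cases}
z,&\im z\ge0,\\
x+is,&\im z\le0,\ \text{ where }z=x+sy\text{ with }x,s\text{ real}.
\end{cases}
\end{equation}
This map is continuous. It is injective by (\ref{imyI}) where $\im z\ge0$, and by the second count where $\im z<0$. By invariance of domain $\cH^+$ is planar. So both sides of $\Gamma$ are discs, and $\cS$ is a sphere. The Riemann--Hurwitz formula now gives exactly $2M$ branch points.

\end{document}
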